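# The fundamental lemma for twisted endoscopy: a short reduction to the unit elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lemaire, Mœglin and Waldspurger proved that, in twisted endoscopy over a $p$-adic field, the fundamental lemma for the unit of the spherical Hecke algebra implies it for every element. We give a much shorter proof, starting from the same spectral transfer theorem. We show that the transfer of a stable elliptic character with a central character sees at most one Satake parameter. This comes down to the fact that a linear map without the eigenvalue $1$ has only one fixed point.

## 1. Introduction

**1.1.** — The fundamental lemma has two forms. The first says that the characteristic function of a hyperspecial subspace $\tilde K\subset\tilde G(F)$ transfers to that of the associated subspace $\tilde K'\subset\tilde G'(F)$. For large residue characteristic it follows from work of Ngô [N] and Waldspurger [W1]. The second says that $f*\mathbf 1_{\tilde K}$ transfers to $b(f)*\mathbf 1_{\tilde K'}$ for every spherical function $f$, where $b$ is defined by the Satake isomorphisms.

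The second form was deduced from the first by Clozel [C] and Labesse [L] for stable base change, by Hales [H] for ordinary endoscopy, and by Lemaire, Mœglin and Waldspurger [LMW] in general. We give a new proof of the theorem of [LMW], with no restriction on the group, the twisting or the residue characteristic. It includes their refinement that the first form is needed only for endoscopic tori.

**1.2.** — Both proofs start from the spectral transfer theorem of Arthur [A] and Mœglin [MW, XI], following an idea that [LMW] attributes to Arthur. The proof in [LMW] then has four main steps:

- decomposing the elliptic characters over all elliptic endoscopic data, including the ramified ones;
- classifying, through Dynkin diagrams, the unramified elliptic data whose group is a torus;
- separating these data and their characters by calculations in Galois hypercohomology;
- comparing two formulas for elliptic inner products.

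This gives more than the fundamental lemma, namely an endoscopic parametrization of the unramified elliptic characters. We do not prove that parametrization, and we use none of the four steps.

**1.3.** — Here is our argument. Fix one elliptic datum, and let $\Theta$ be the transfer of a stable elliptic character with a central character. The linear form $f\mapsto\Theta(f*\mathbf 1_{\tilde K})$ is a finite combination of evaluations at Satake parameters.

A lattice $\mathcal C$ of automorphisms of $\tilde G$ acts on $\Theta$ by a character. This forces the parameters to come from fixed points of one automorphism of the Satake variety of the adjoint group. The parameters that come from $G'$ with the right central character have the same property. Now that variety is an affine space, and the automorphism is *linear*. A parameter occurring in $\Theta$ gives a nondegenerate fixed point, by ellipticity, so it gives the only one.

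Hence the linear form is a multiple of a single evaluation. If $G'$ is a torus, the unit element determines the multiple. Otherwise $G'$ supplies infinitely many fixed points, and the multiple is zero. For $SL(2)$ and its unramified elliptic torus, the coordinate on the affine space is the trace on $SL(2,\mathbb C)$, and the linear map is $-1$.

**1.4.** — The group $\mathcal C$ is a discrete version of a group introduced in [LMW, 4.9]. The eigenvalue calculation in 4.3 is essentially Lemma 3 of that subsection, and we prove it again. The passage to an adjoint datum with a character appears in [H] and [LW]. Fundamental characters as coordinates on an adjoint quotient go back to Steinberg [S]. The lemma of 4.2 is a twisted relative of the uniqueness of almost commuting pairs of rank zero [BFM, Prop. 4.1.1]. No result of [LMW] or [LW] is used in the proof.

## 2. Statement of the theorem

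### 2.1. The objects; hypotheses and conventions

We follow the conventions of [MW, I]. Let $F$ be a finite extension of $\mathbb Q_p$, $\varpi$ a uniformizer and $\phi\in W_F$ a Frobenius element. Let $G$ be an unramified connected reductive $F$-group. Let $\tilde G$ be a twisted space under $G$ whose automorphism of $Z(G)$ has finite order. Let $\omega$ be an unramified character of $G(F)$, not necessarily unitary.

We assume given a hyperspecial subspace $(K,\tilde K)$ of $\tilde G(F)$, and give $K$ volume $1$. Let $(B,T)$ be the Borel pair of the pinning that defines $K$. Then $\tilde K=K\gamma_0$, where $\gamma_0$ normalizes $K$, $B$ and $T$ [MW, I.6.1]. Write $\theta$ for the action of $\gamma_0$ on $T$, and put
$$W=N_{G(F)}(T)/T(F),\qquad \Lambda_{\rm sc}=X_*(T_{\rm sc})^\phi,\qquad \Lambda=X_*(T)^\phi,\qquad \Lambda_{\rm ad}=X_*(T_{\rm ad})^\phi .$$
The lattice $\Lambda_{\rm sc}$ embeds in the other two, and $W$ acts trivially on both quotients. We write $\nu\mapsto\nu_{\rm ad}$ for the map $\Lambda\to\Lambda_{\rm ad}$, and $x_\Lambda$ for the pull-back of a character $x$ of $\Lambda_{\rm ad}$.

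Through $\nu\mapsto\nu(\varpi)$, the characters of $\Lambda$ are the unramified characters of $T(F)$. An element $t\in\hat T$ defines the character $\nu\mapsto\nu(t)$, which is trivial on $\Lambda_{\rm sc}$ if $t\in Z(\hat G)$.

The Satake isomorphism $f\mapsto\hat f$ identifies the spherical Hecke algebra $\mathcal H_K$ with $\mathbb C[\Lambda]^W$, and also with the algebra of $\hat G$-invariant polynomial functions on $\hat G\phi$ [Bor, §§6–7]. The function $f$ acts by $\hat f(\lambda)$ on the $K$-fixed line of $i_B^G(\lambda)$. So each $y\in\hat G\phi$ determines a $W$-orbit $[y]$ of characters of $\Lambda$. This construction is compatible with:

- multiplication by $Z(\hat G)$;
- the automorphism $\hat\theta$, which acts by $\lambda\mapsto\lambda\circ\theta$;
- the natural map $\rho:\hat G_{\rm SC}\to\hat G$, which acts by $x\mapsto x_\Lambda$.

### 2.2. Unramified endoscopic data and transfer

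Let $\mathbf G'=(G',\mathcal G',\tilde s)$ be an unramified endoscopic datum for $(\tilde G,\omega)$. We take $\tilde s=s\hat\theta$ with $s\in\hat T$, so that $\hat T'=\hat T^{\hat\theta,\circ}$. Choose $\mathbf h=h\phi\in\mathcal G'$ preserving the pinning of $\hat G'$, and identify ${}^LG'$ with $\mathcal G'$ by $\phi\mapsto\mathbf h$. Then $\tilde s\mathbf h\tilde s^{-1}\in Z(\hat G)\mathbf h$, and the central factor represents $\omega$. Define $b:\mathcal H_K\to\mathcal H_{K'}$ by
$$\widehat{b(f)}(g'\phi)=\hat f(g'\mathbf h),\qquad g'\in\hat G'.$$

The datum comes with a space $\tilde G'$ with inner torsion, a hyperspecial subspace $(K',\tilde K')$, and a normalized transfer factor $\Delta$ [MW, I.6.2–6.3]. Let $(B',T')$ be the Borel pair attached to $K'$, and $\tilde T'$ its normalizer in $\tilde G'$. The map $\xi:T\to T/(1-\theta)T\simeq T'$, dual to $\hat T'\subset\hat T$, restricts to an $F$-homomorphism $Z(G)\to Z(G')$ [MW, I.1.7].

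For $\varphi\in C_c^\infty(\tilde G(F))$ and strongly $\tilde G$-regular $\delta\in\tilde G'(F)$, put
$$I(\delta,\varphi)=d_\theta^{1/2}\sum_\gamma [G^\gamma(F):G_\gamma(F)]^{-1}\,\Delta(\delta,\gamma)\,D^{\tilde G}(\gamma)^{1/2}\int_{G_\gamma(F)\backslash G(F)}\omega(g)\varphi(g^{-1}\gamma g)\,dg .$$
The sum is over the $G(F)$-classes corresponding to $\delta$. The constant $d_\theta$ and the measures are those of [MW, I.2.4]. Write $S(\delta,\varphi')$ for the normalized stable orbital integral of $\varphi'\in C_c^\infty(\tilde G'(F))$.

The function $\varphi'$ is a *transfer* of $\varphi$ if $S(\delta,\varphi')=I(\delta,\varphi)$ for all such $\delta$. Both sides are locally constant, so it suffices to check this on a dense set. Every $\varphi$ has a transfer [N, W1].

### 2.3. The transfer factor and the adjoint group

Write $h=z_h\rho(h_{\rm sc})$ with $z_h\in Z(\hat G)$, and choose $s_{\rm sc}\in\hat T_{\rm sc}$ with the same image as $s$ in $\hat G_{\rm AD}$. Put $\mathbf h_{\rm sc}=h_{\rm sc}\phi$ and $\tilde s_{\rm sc}=s_{\rm sc}\hat\theta$. Then
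$$\tilde s_{\rm sc}\mathbf h_{\rm sc}\tilde s_{\rm sc}^{-1}=a_0\mathbf h_{\rm sc}\quad\text{for some } a_0\in Z(\hat G_{\rm SC}).\tag{1}$$
So this pair defines an unramified endoscopic datum for $\tilde G_{\rm AD}=\tilde G/Z(G)$ and the character $\omega_{\rm ad}$ attached to $a_0$. Its group is $G'/\xi(Z(G))$. Write $\delta\mapsto\delta_{\rm ad}$ for the map of endoscopic spaces, and $\Delta_{\rm ad}$ for the normalized transfer factor.

Let $\chi$ be the unramified character of $G(F)$ attached to $z_h$, and put $\tilde\chi(g\gamma_0)=\chi(g)$. The definition of $\Delta$ in [MW, I.6.3] reads
$$\Delta(\delta,\gamma)=\tilde\chi(\gamma)\,\Delta_{\rm II}(\delta,\gamma)\,\big\langle (V,u_{\rm ad}),(t_{\rm sc},s_{\rm ad})\big\rangle^{-1}.$$
The terms are as follows.

- One writes $\gamma=u\epsilon$, where $\epsilon$ preserves a pinning adapted to $(\delta,\gamma)$ and $u$ lies in its torus $T_\gamma$.
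- The cocycle $V$ is built in $G_{\rm SC}$ from this pinning and the one defining $K$. The cocycle $t_{\rm sc}$ is built in $\hat G_{\rm SC}$ from $h_{\rm sc}$.
- The bracket is the duality pairing for the complex $1-\theta:T_{\gamma,\rm sc}\to T_{\gamma,\rm ad}$.
- The factor $\Delta_{\rm II}$ is a product over roots, and involves $u$ and $s$ only through $u_{\rm ad}$ and $s_{\rm ad}$.

The general formula also contains a character of $\tilde G'(F)$, which is trivial for our identification ${}^LG'=\mathcal G'$.

The last two factors are unchanged when we pass to the adjoint datum, and for that datum $\tilde\chi=1$. Hence, on the dense open set where $\gamma_{\rm ad}$ is strongly regular,
$$\Delta(\delta,\gamma)=\tilde\chi(\gamma)\,\Delta_{\rm ad}(\delta_{\rm ad},\gamma_{\rm ad}).\tag{2}$$
The only other property we need is the usual equivariance of transfer factors [KS, Thm. 5.1.D], applied to the adjoint datum:
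$$\Delta_{\rm ad}(\delta_{\rm ad},m^{-1}\gamma_{\rm ad}m)=\mu(a_0)\,\Delta_{\rm ad}(\delta_{\rm ad},\gamma_{\rm ad}),\qquad m=\mu(\varpi),\ \mu\in\Lambda_{\rm ad}.\tag{3}$$

### 2.4. The fundamental lemma

**Theorem.** *Let $\mathbf G'$ be an unramified endoscopic datum for $(\tilde G,\omega)$. Assume that*
$$S(\delta,\mathbf 1_{\tilde K'})=I(\delta,\mathbf 1_{\tilde K})\quad\text{for all strongly $\tilde G$-regular }\delta\in\tilde T'(F).\tag{U}$$
*Then, for every $f\in\mathcal H_K$, the function $b(f)*\mathbf 1_{\tilde K'}=\mathbf 1_{\tilde K'}*b(f)$ is a transfer of $f*\mathbf 1_{\tilde K}$ and of $\mathbf 1_{\tilde K}*\omega^{-1}f$.*

The fundamental lemma for the unit element obviously implies (U). So the theorem contains the main result of [LMW], which is the implication "Théorème 1 $\Rightarrow$ Théorème 2" of their 2.8.

The two functions on $\tilde G'(F)$ are equal by the Cartan decomposition, since an element of $\tilde K'\cap\tilde T'(F)$ centralizes $T'$ and normalizes $K'$. A change of variables in the orbital integral gives $I(\delta,f*\varphi)=I(\delta,\varphi*\omega^{-1}f)$. It therefore suffices to prove
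$$S(\delta,b(f)*\mathbf 1_{\tilde K'})=I(\delta,f*\mathbf 1_{\tilde K}).\tag{1}$$
We argue by induction on $\dim G$.

### 2.5. Parabolic descent

We recall the standard descent formalism [MW, I.3 and I.6]. Let $M'$ be a standard Levi subgroup of $G'$. After conjugation of the datum, the centralizer of $Z(\hat M')^{\Gamma_F,\circ}$ is dual to a standard Levi space $\tilde M$ of $\tilde G$. The triple $\mathbf M'=(M',\mathcal G'\cap{}^LM,\tilde s)$ is an elliptic unramified datum for $(\tilde M,\omega)$. One has $M=G$ only if $M'=G'$ and $\mathbf G'$ is elliptic.

The hyperspecial subspaces for $\mathbf M'$ are obtained by intersection, and its normalized transfer factor by restriction. For strongly $\tilde G$-regular $\delta\in\tilde M'(F)$, the integrals $I(\delta,\varphi)$ and $S(\delta,\varphi')$ equal the corresponding integrals, for $\mathbf M'$, of the constant terms of $\varphi$ and $\varphi'$.

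The constant term of $f*\mathbf 1_{\tilde K}$ is $f_M*\mathbf 1_{\tilde K\cap\tilde M(F)}$, where $\hat f_M$ is the restriction of $\hat f$ to $\hat M\phi$. The same holds for $G'$, so $b$ commutes with constant terms. Thus 2.4(1) at such a point $\delta$ is the same identity for $\mathbf M'$ and $f_M$. In particular (U) passes from $\mathbf G'$ to $\mathbf M'$.

By induction, we may therefore assume that **$\mathbf G'$ is elliptic and 2.4(1) holds at every non-elliptic $\delta$.**

*Remark.* Taking $M'=T'$ shows that (U) is exactly the fundamental lemma for the unit element for one elliptic datum of a Levi space, with underlying group the torus $T'$. This gives the refinement mentioned in 1.1. That toral case is proved for all $p$ in [LW].

### 2.6. Reduction to $z_h=1$

Replace $h$ by $\rho(h_{\rm sc})$. This gives a datum for the character $\omega^\flat=\omega\chi/(\chi\circ\mathrm{Int}_{\gamma_0})$, with the same $\tilde G'$ and $\tilde K'$. Mark its objects with $\flat$. By 2.3(2) we have $\Delta=\tilde\chi\Delta^\flat$. Moreover
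$$\omega^\flat(g)\,\tilde\chi(g^{-1}\gamma g)=\omega(g)\,\tilde\chi(\gamma),$$
so $I^\flat(\delta,\tilde\chi\varphi)=I(\delta,\varphi)$. Finally $\tilde\chi\cdot(f*\mathbf 1_{\tilde K})=(\chi f)*\mathbf 1_{\tilde K}$ and $b^\flat(\chi f)=b(f)$. Hence (U) and 2.4(1) are unchanged, and **we may assume $z_h=1$.**

Then $\omega$ is represented by $\rho(a_0)$, so it has finite order. Also $\mathbf h$ is *bounded*, in the sense that $\mathbf h^N=\phi^N$ for some $N\geq1$. Indeed, for $N$ sufficiently divisible, $\mathbf h^N\phi^{-N}$ lies in $\hat G_{\rm der}$ and commutes with $\mathbf h$, with $\hat G'$ and, by 2.3(1), with $\tilde s$. The common centralizer of these has identity component $Z(\hat G')^{\Gamma_F,\circ}$, which is central in $\hat G$ by ellipticity. So it meets $\hat G_{\rm der}$ in a finite group.

## 3. Spectral version of the theorem

### 3.1. Elliptic characters

A representation of $(\tilde G(F),\omega)$ is a pair $(\pi,\tilde\pi)$ with $\tilde\pi(g\gamma g')=\omega(g')\pi(g)\tilde\pi(\gamma)\pi(g')$. Let $D$ be the span of the characters of those for which $\pi$ is irreducible and tempered. By linear independence of characters,
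$$D=D^{\rm nr}\oplus D^{\rm ram},$$
according as $\pi$ does or does not occur in a unitary unramified principal series. In the second case $\pi^K=0$, so $D^{\rm ram}$ annihilates every $f*\mathbf 1_{\tilde K}$.

The subspace $D_{\rm ell}\subset D$ is, by definition, spanned by the characters $\Theta_\tau$ of elliptic triples $\tau=(M,\sigma,\tilde r)$ [W2, 2.8–2.12]. The character $\Theta_\tau$ is that of a unitary extension $\tilde\pi$ of $\pi=i_P^G(\sigma)$, where $\sigma$ is in the discrete series of $M(F)$. It lies in $D^{\rm ram}$ unless $M=T$ and $\sigma=\lambda$ is a unitary unramified character. In that case we call $\tau$ *unramified*.

An unramified elliptic triple is given by $\lambda$ and an element $\gamma_1=n\gamma_0$, where $n\in N_{G(F)}(T)$ has image $w\in W$, subject to three conditions:

- (a) $\lambda\circ w\theta=\omega\lambda$.
- (b) No element $\neq1$ of the stabilizer of $\lambda$ in $W$ has a scalar normalized intertwining operator.
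- (c) The fixed vectors of $w\theta$ in $\Lambda\otimes\mathbb R$ are central. Equivalently, $w\theta$ fixes no nonzero element of $\Lambda_{\rm ad}$.

Put $B_1=\mathrm{Int}_{\gamma_1}(B)$. Up to a scalar of modulus $1$, the extension is $\tilde\pi(g\gamma_1)=\pi(g)RE$. Here $R:i_{B_1}^G(\lambda)\to i_B^G(\lambda)$ is the normalized intertwining operator, and $E:i_B^G(\lambda)\to i_{B_1}^G(\lambda)$ is a positive multiple of $v\mapsto(\omega v)\circ\mathrm{Int}_{\gamma_1}^{-1}$. Since $\pi(f)=\hat f(\lambda)\pi(\mathbf 1_K)$, we have
$$\Theta_\tau(f*\mathbf 1_{\tilde K})=\hat f(\lambda)\,\Theta_\tau(\mathbf 1_{\tilde K}).\tag{1}$$

We shall also use Keys' theorem [K]: *the unitary unramified principal series of an unramified adjoint group are irreducible.*

### 3.2. Spectral transfer

Let $SD'_{\rm ell}$ be the space of stable distributions in the elliptic space of $(\tilde G',1)$. It is stable under translation by $Z(G')(F)$, so it is spanned by elements that have a central character. We use two results of [MW, XI], which extend [A, Thms. 6.1 and 6.2].

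- **(S1)** *Suppose that the stable orbital integrals of $\varphi'\in C_c^\infty(\tilde G'(F))$ vanish at the non-elliptic strongly regular elements, and that $SD'_{\rm ell}$ annihilates $\varphi'$. Then all its strongly regular stable orbital integrals vanish.*
- **(S2)** *Suppose that $\mathbf G'$ is elliptic, $\omega$ unitary and $\mathbf h$ bounded. For $\Theta'\in SD'_{\rm ell}$, the distribution $\mathbf T(\Theta'):\varphi\mapsto\Theta'(\varphi')$, where $\varphi'$ is a transfer of $\varphi$, belongs to $D_{\rm ell}$.*

These are also the starting point of [LMW]. Their proofs use the fundamental lemma only for unit elements, at almost all places of a number field.

### 3.3. The key proposition

Let $A_{G'}$ be the maximal split central torus of $G'$. For a character $\zeta$ of $Z(G')(F)$, put
$$\hat T'_\zeta=\{t'\in\hat T' : \eta(t')=\zeta(\eta(\varpi))\ \text{ for all }\eta\in X_*(A_{G'})\}.$$
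This set is not empty, because $X_*(A_{G'})\subset X^*(\hat T')$ and $\mathbb C^\times$ is divisible.

**Proposition.** *Suppose that $\mathbf G'$ is elliptic and $z_h=1$. Let $\Theta'\in SD'_{\rm ell}$ have central character $\zeta$, and put $\Theta=\mathbf T(\Theta')$. Then*
$$\Theta(f*\mathbf 1_{\tilde K})=\hat f(t'\mathbf h)\,\Theta(\mathbf 1_{\tilde K})\qquad\text{for all } f\in\mathcal H_K\text{ and all } t'\in\hat T'_\zeta .$$

This is proved in Section 4, without using (U) or the induction hypothesis. We first deduce the theorem from it.

### 3.4. Proof of the theorem

For $f\in\mathcal H_K$, let $\varphi_f$ be a transfer of $f*\mathbf 1_{\tilde K}$ minus the function $b(f)*\mathbf 1_{\tilde K'}$. By 2.5, its stable orbital integrals vanish at non-elliptic elements. By (S1), it remains to show that $\Theta'(\varphi_f)=0$ for every $\Theta'\in SD'_{\rm ell}$ with a central character $\zeta$.

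Apply the proposition twice: to $\mathbf G'$, and to $\tilde G'$ regarded as its own endoscopic space. In the second case $\tilde s=1$, $h=1$ and transfer is the identity. Since $\widehat{b(f)}(t'\phi)=\hat f(t'\mathbf h)$, subtraction gives
$$\Theta'(\varphi_f)=\hat f(t'\mathbf h)\,\Theta'(\varphi_{\mathbf 1_K}),\qquad f\in\mathcal H_K,\ t'\in\hat T'_\zeta.\tag{1}$$
So it suffices to show that $\Theta'(\varphi_{\mathbf 1_K})=0$. If $G'$ is a torus, then $\tilde G'=\tilde T'$ and this follows from (U).

Suppose that $G'$ is not a torus. The left side of (1) does not depend on $t'$, so it suffices to find one $f$ for which $\hat f(t'\mathbf h)$ is not constant on $\hat T'_\zeta$. Let $\beta$ be the sum of the positive coroots of $\hat G'$. This is a nontrivial cocharacter of $\hat T'$ commuting with $\mathbf h$, and multiplication by $\beta(u)$ preserves $\hat T'_\zeta$ for all $u\in\mathbb C^\times$.

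Choose $N\ge 1$ such that $\phi^N$ acts trivially on $\hat G$, and regard $N$-th powers of elements of $\hat G\phi$ as elements of $\hat G$. Then
$$(\beta(u)t'\mathbf h)^N=\beta(u)^N(t'\mathbf h)^N,$$
and the two factors commute. In a faithful representation of $\hat G$, the characteristic polynomial of this element therefore varies with $u$. A suitable coefficient of the characteristic polynomial of $y^N$, as a function of $y\in\hat G\phi$, is the required $\hat f$. ∎

## 4. Proof of the key proposition

### 4.1. The group $\mathcal C$

Put
$$\mathcal C=\{(\mu,\nu)\in\Lambda_{\rm ad}\times\Lambda : \nu_{\rm ad}=(\theta-1)\mu\}.$$
For $c=(\mu,\nu)\in\mathcal C$, put $m=\mu(\varpi)\in T_{\rm ad}(F)$ and $\alpha=\mathrm{Int}_m^{-1}$. Let $c$ act on $\tilde G$ by
$$c(g\gamma_0)=\alpha(g)\,\nu(\varpi)\,\gamma_0 .$$
If $\dot m\in T(\bar F)$ lifts $m$, this reads
$$c(\gamma)=e\,\dot m^{-1}\gamma\,\dot m,\qquad e=\nu(\varpi)\,\dot m\,\theta(\dot m)^{-1}\in Z(G).\tag{1}$$
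So $(\alpha,c)$ is an $F$-automorphism of the twisted space $(G,\tilde G)$. It preserves Haar measures. It also preserves $\omega$, since $\alpha$ fixes $T(F)$ and $G(F)$ is generated by $T(F)$ and unipotent elements.

Let $\kappa$ be a character of $\mathcal C$. We say that a distribution $\Theta$ has *eigencharacter* $\kappa$ if $\Theta(\varphi\circ c^{-1})=\kappa(c)\Theta(\varphi)$ for all $c$ and $\varphi$. Since $i_B^G(\lambda)\circ\alpha\simeq i_B^G(\lambda)$, the group $\mathcal C$ preserves $D^{\rm nr}$ and $D^{\rm ram}$.

### 4.2. A rigidity lemma

A character $\lambda$ of $\Lambda$ is *of type $\kappa$* if there are characters $x,a$ of $\Lambda_{\rm ad}$, a character $z$ of $\Lambda$ and an element $w\in W$ such that $a$ and $z$ are trivial on $\Lambda_{\rm sc}$ and
$$\lambda=z\,x_\Lambda,\qquad x\circ w\theta=a\,x,\qquad \kappa(\mu,\nu)=a(\mu)z(\nu)\ \text{ on }\mathcal C.\tag{1}$$
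It is *rigid of type $\kappa$* if these can be chosen so that $x$ has trivial stabilizer in $W$ and $w\theta$ fixes no nonzero element of $\Lambda_{\rm ad}$.

**Lemma.** *If $\lambda$ is rigid of type $\kappa$ and $\lambda_1$ is of type $\kappa$, then $\lambda_1\in W\lambda$.*

*Proof.* Let $(x,a,z,w)$ and $(x_1,a_1,z_1,w_1)$ be the corresponding data. We first arrange that $a_1=a$ and $z_1=z$. The character $(a_1/a,\,z_1/z)$ of $\Lambda_{\rm ad}\times\Lambda$ is trivial on $\mathcal C$, which is the kernel of $(\mu,\nu)\mapsto\nu_{\rm ad}-(\theta-1)\mu$. As $\mathbb C^\times$ is divisible, there is a character $y$ of $\Lambda_{\rm ad}$ with
$$z_1/z=y_\Lambda,\qquad a_1/a=y/(y\circ\theta).$$
The first equation shows that $y$ is trivial on $\Lambda_{\rm sc}$, hence $W$-invariant. So $x_2=x_1y$ satisfies
$$\lambda_1=z\,(x_2)_\Lambda,\qquad x_2\circ w_1\theta=a\,x_2.$$
Since $z$ is $W$-invariant, it suffices to prove that $x_2\in Wx$.

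Let $\mu_1,\dots,\mu_r$ be the sums over the $\phi$-orbits of fundamental coweights. They form the basis of $\Lambda_{\rm ad}$ dual to the simple relative roots, and $\theta$ permutes them. Thus $\Lambda_{\rm ad}$ is the coweight lattice of the system of indivisible relative roots. By [Bou, VI.3.4, Thm. 1], the orbit sums
$$q_i(v)=\sum_{\mu\in W\mu_i}v(\mu),\qquad v\in X=\mathrm{Hom}(\Lambda_{\rm ad},\mathbb C^\times),$$
freely generate $\mathbb C[\Lambda_{\rm ad}]^W$. So $q=(q_i):X\to\mathbb C^r$ is the quotient map by $W$.

For $w'\in W$, put $\sigma_{w'}(v)=a^{-1}\cdot(v\circ w'\theta)$. The character $a$ is constant on each $W$-orbit, so $q_i(\sigma_{w'}v)=a(\mu_i)^{-1}q_{\theta(i)}(v)$. In other words,
$$q\circ\sigma_{w'}=L\circ q$$
for a **linear** map $L$ of $\mathbb C^r$ that does not depend on $w'$. Since $\sigma_w(x)=x$ and $\sigma_{w_1}(x_2)=x_2$, the map $L$ fixes $q(x)$ and $q(x_2)$.

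The stabilizer of $x$ is trivial, so the differential of $q$ at $x$ is an isomorphism. It conjugates $L$ to the differential of $\sigma_w$ at $x$, which is the transpose of $w\theta$. Hence $1$ is not an eigenvalue of $L$. It follows that $q(x)=0=q(x_2)$, and $x_2\in Wx$. ∎

### 4.3. Action of $\mathcal C$ on unramified elliptic characters

**Lemma.** *Let $\tau$ be an unramified elliptic triple with character $\lambda$. Then $\Theta_\tau$ has an eigencharacter $\kappa_\tau$, and $\lambda$ is rigid of type $\kappa_\tau$.*

*Proof.* Keep the notation of 3.1. Extend $\lambda|_{\Lambda_{\rm sc}}$ to a unitary character $x$ of $\Lambda_{\rm ad}$, and put
$$z=\lambda/x_\Lambda,\qquad a=(x\circ w\theta)/x,\qquad \kappa_\tau(\mu,\nu)=a(\mu)z(\nu).$$
The character $z$ is trivial on $\Lambda_{\rm sc}$ by construction. So is $a$, by (a), because $\omega$ is trivial there. Thus $\lambda$ is of type $\kappa_\tau$.

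Suppose that $w'\in W$ fixes $x$. Then it fixes $\lambda$. By Keys' theorem, its normalized intertwining operator on the principal series of $G_{\rm AD}(F)$ induced from $x$ is scalar. Pull-back to $G_{\rm SC}(F)$ identifies the space of this representation with that of $i_B^G(\lambda)$. The two operators attached to $w'$ are then proportional, being defined by the same integrals. So $w'=1$ by (b). Together with (c), this proves rigidity.

It remains to compute the action of $c=(\mu,\nu)$. We have $c(\gamma_1)=t\gamma_1$, where
$$t=\alpha(n)n^{-1}\cdot n\,\nu(\varpi)\,n^{-1}=\nu_1(\varpi),\qquad \nu_1=(w-1)\mu+w\nu.$$
Here $(w-1)\mu$ is regarded as an element of $\Lambda_{\rm sc}\subset\Lambda$. Since $\nu_1\equiv\nu$ modulo $\Lambda_{\rm sc}$ and $(\nu_1)_{\rm ad}=(w\theta-1)\mu$, we get
$$\lambda(t)=z(\nu)\,a(\mu)=\kappa_\tau(c).$$

Define $\Psi v=v\circ\alpha$ on the spaces of $\pi=i_B^G(\lambda)$ and $\pi_1=i_{B_1}^G(\lambda)$. Write $\sim$ for equality up to a positive constant. Then
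$$\pi(\alpha(g))=\Psi^{-1}\pi(g)\Psi,\qquad R\Psi\sim\Psi R,\qquad \pi_1(t)E\sim\lambda(t)\,\Psi^{-1}E\Psi .$$
The first relation is immediate. The second holds because $\alpha$ preserves the unipotent group over which the intertwining integral is taken, and only rescales its measure. For the third, the equality $\alpha\,\mathrm{Int}_{\gamma_1}\alpha^{-1}=\mathrm{Int}_t\,\mathrm{Int}_{\gamma_1}$ gives
$$(\Psi^{-1}E\Psi v)(g)=(Ev)(t^{-1}gt)\sim\lambda(t)^{-1}(\pi_1(t)Ev)(g).$$
Since $\pi(t)R=R\pi_1(t)$, the three relations give
$$\tilde\pi(c(\gamma))\sim\lambda(t)\,\Psi^{-1}\tilde\pi(\gamma)\Psi,\qquad\gamma\in\tilde G(F).$$
Now $\tilde\pi$ and $\lambda$ are unitary, and $\Psi$ is a multiple of a unitary operator. So the positive constant is $1$. Integrating against $\varphi$ and taking traces, we obtain $\Theta_\tau(\varphi\circ c^{-1})=\kappa_\tau(c)\Theta_\tau(\varphi)$. ∎

### 4.4. Action of $\mathcal C$ on transfers

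**Lemma.** *In the situation of 3.3, let $t'\in\hat T'_\zeta$, and put $\kappa(\mu,\nu)=\mu(a_0)\,\nu(t')$. Then $\Theta$ has eigencharacter $\kappa$, and the orbit $[t'\mathbf h]$ contains a character of type $\kappa$.*

*Proof.* Let $c=(\mu,\nu)\in\mathcal C$ and $\eta=\xi\circ\nu$. The cocharacter $\nu$ takes its values in $Z(G)\cdot(1-\theta)T$. On this group, $\xi$ is Galois-equivariant and has image in $Z(G')$. Hence $\eta\in X_*(A_{G'})$. With $e$ as in 4.1(1), we have $\xi(e)=\eta(\varpi)$.

By 4.1(1), $\gamma$ corresponds to $\delta$ if and only if $c(\gamma)$ corresponds to $\eta(\varpi)\delta$. The adjoint images of the last two elements are $m^{-1}\gamma_{\rm ad}m$ and $\delta_{\rm ad}$. Since $\tilde\chi=1$, formulas 2.3(2) and 2.3(3) give
$$\Delta(\eta(\varpi)\delta,\,c(\gamma))=\mu(a_0)\,\Delta(\delta,\gamma).$$
All the other terms in the definition of $I$ are preserved by transport of structure. Therefore
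$$I(\eta(\varpi)\delta,\,\varphi\circ c^{-1})=\mu(a_0)\,I(\delta,\varphi).$$
So if $\varphi'$ is a transfer of $\varphi$, then $\delta\mapsto\mu(a_0)\varphi'(\eta(\varpi)^{-1}\delta)$ is a transfer of $\varphi\circ c^{-1}$. Applying $\Theta'$ gives
$$\Theta(\varphi\circ c^{-1})=\mu(a_0)\,\zeta(\eta(\varpi))\,\Theta(\varphi).$$
As $\zeta(\eta(\varpi))=\eta(t')=\nu(t')$, this is the first assertion.

For the second, recall that $\hat T'=\hat T^{\hat\theta,\circ}$. So we can write $t'=z\,\rho(t_1)$ with $z\in Z(\hat G)$ and $t_1\in\hat T_{\rm sc}$ fixed by $\hat\theta$. Put $y=t_1\mathbf h_{\rm sc}$ and choose $x\in[y]$. Since $t'\mathbf h=z\rho(y)$, the character $z\,x_\Lambda$ belongs to $[t'\mathbf h]$.

The element $t_1$ commutes with $\tilde s_{\rm sc}$, so 2.3(1) shows that $\hat\theta(y)$ is conjugate to $a_0y$. Hence $x\circ\theta\in W(a_0x)$. Since $\theta$ normalizes $W$, this means that $x\circ w\theta=a_0x$ for some $w\in W$. Finally, for $(\mu,\nu)\in\mathcal C$,
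$$\nu(t')=\nu(z)\cdot\big((\theta-1)\mu\big)(t_1)=\nu(z).$$
Thus 4.2(1) holds with $a=a_0$. ∎

### 4.5. End of the proof

Fix $t'\in\hat T'_\zeta$, and let $\kappa$ be as in 4.4. By (S2) and 2.6, $\Theta$ lies in $D_{\rm ell}$. Its component $\Theta^{\rm nr}$ in $D^{\rm nr}$ is therefore a linear combination of characters $\Theta_\tau$ with $\tau$ unramified elliptic. By 4.1 and 4.4, $\Theta^{\rm nr}$ has eigencharacter $\kappa$. Eigenvectors for distinct characters are linearly independent, so by 4.3 we may keep only the triples $\tau$ with $\kappa_\tau=\kappa$.

For each of these, $\lambda$ is rigid of type $\kappa$. By 4.4 and 4.2, it belongs to $[t'\mathbf h]$, so $\hat f(\lambda)=\hat f(t'\mathbf h)$. Formula 3.1(1) now gives
$$\Theta(f*\mathbf 1_{\tilde K})=\Theta^{\rm nr}(f*\mathbf 1_{\tilde K})=\hat f(t'\mathbf h)\,\Theta^{\rm nr}(\mathbf 1_{\tilde K})=\hat f(t'\mathbf h)\,\Theta(\mathbf 1_{\tilde K}).$$
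This proves the proposition of 3.3, and with it the theorem. ∎
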